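\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\F{{\mathcal F}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\ex{\operatorname{ex}}
\def\pp{\medskip{\parindent 0pt \it Proof.\ }}

\begin{document}
\title{Transverse simplicity of knots in taut foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Artin's theorem, isotopic closed braids in a solid torus are isotopic through closed braids. We study the corresponding problem for knots transverse to a taut foliation of a closed hyperbolic $3$-manifold.

For Thurston's slitherings, which include fibrations and the weak foliations of $\R$-covered Anosov flows, we prove that Artin's theorem holds if and only if the foliation has no holonomy. Moreover, a hyperbolic knot type that has a transverse representative contains either exactly one or infinitely many transverse isotopy classes. The two cases are told apart by a condition on fundamental groups.

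We also construct order one Vassiliev invariants that distinguish infinitely many transversely homotopic knots of the same framed knot type. Such knots exist for arbitrarily $C^\infty$-small perturbations of any fibration. Thus the Fuchs--Tabachnikov theorem does not extend from contact structures to foliations.
\end{abstract}

\maketitle

\section{Introduction}
In what follows $M$ is a closed connected oriented hyperbolic $3$-manifold, $\pi=\pi_1(M)$, and $\F$ is a cooriented foliation of $M$ by surfaces. No smoothness of $\F$ is assumed.

A {\em transverse curve\/} is a continuous map $S^1\to M$ along which the transverse coordinate of every foliation chart strictly increases. A {\em transverse knot\/} is an injective transverse curve. A {\em transverse homotopy\/} (resp. {\em isotopy\/}) is a continuous family of transverse curves (resp. knots). For smooth $\F$ these notions agree with the smooth ones, see~\ref{smooth}. Two oriented knots are {\em isotopic\/}, or have the same {\em knot type\/}, if an ambient isotopy takes one to the other. We always assume that $\F$ is {\em taut\/}, that is, some transverse curve meets every leaf.

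We call $\F$ {\em transversely simple\/} if any two transverse knots that are isotopic and transversely homotopic are transversely isotopic.

The basic problem about the knots transverse to a plane field is to decide whether it is simple in this sense, with framings taken into account. For the standard contact structure the answer is negative, by the theorems of Birman and Menasco~\cite{BM} and of Etnyre and Honda~\cite{EH}. Their examples are invisible to Vassiliev invariants, because Fuchs and Tabachnikov~\cite{FT} had shown that these depend only on the framed knot type.

For foliations the classical results point the other way. Isotopic closed braids in a solid torus are isotopic through closed braids~\cite{Artin, Morton}. This reflects the uniqueness of a fibration in its cohomology class, which Laudenbach and Blank~\cite{LB} extended to nonsingular closed $1$-forms. All these foliations are without holonomy. We do not know of an earlier answer for any taut foliation with holonomy. The closest work seems to be that of Barthelm\'e and Fenley~\cite{BF}, who compared homotopy and isotopy of the closed orbits of $\R$-covered Anosov flows.

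We solve the problem for the {\em slitherings\/} of Thurston~\cite{ThurstonCircles}. A slithering is transversely simple exactly when it has no holonomy, see Theorem~\ref{holonomy}. Theorem~\ref{main} treats the knot types one at a time. If the punctured leaves carry the fundamental group of the complement of the knot in $\wt M$, then the knot is the only transverse representative of its type. If they do not, and the knot is hyperbolic, then there are infinitely many representatives. Hyperbolicity is automatic unless the homotopy class of the knot is a proper power.

Outside this class we prove that $\F$ is not simple whenever a leaf contains a simple closed curve with semistable holonomy, see Theorem~\ref{semistable}. For the remaining taut foliations the problem stays open. The examples in Theorems~\ref{holonomy} and~\ref{semistable} are isotopic as framed knots, and they are detected by an invariant of order one.

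\section{Transverse curves and the leaf space}

\subsection{Transverse curves as sections}
Let $p:\wt M\to\Lambda$ be the projection of the universal cover onto its leaf space, an oriented and possibly non-Hausdorff $1$-manifold. We use the theorems of Novikov~\cite{Novikov} and Palmeira~\cite{Palmeira}; for the $C^0$ case see~\cite{Solodov, GK}. They apply to every taut foliation without spherical leaves of a closed oriented $3$-manifold, and give the following. The leaves in the universal cover are properly embedded planes, and a transverse path meets each of them at most once. For an open interval $I\subset\Lambda$ the set $p^{-1}(I)$ is homeomorphic over $I$ to $\R^2\times I$.

We write $\lambda<\mu$ if there is an increasing path from $\lambda$ to $\mu$. Its image $[\lambda,\mu]$ does not depend on the path, since its interior points are the leaves that separate $\lambda$ from $\mu$.

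The group $\pi$ is torsion free and has trivial center. The centralizer of $g\neq1$ is infinite cyclic; let $j(g)$ be the index of $\langle g\rangle$ in it. If $h$ does not commute with $g$, then the axes of $g$ and $hgh^{-1}$ have no common endpoint, and $\langle g\rangle\cap h\langle g\rangle h^{-1}=1$.

The set $\{\lambda\mid g\lambda>\lambda\}$ is the disjoint union of the open intervals $\bigcup_i[g^i\lambda,g^{i+1}\lambda]$. If $I$ is one of them, a {\em section of type $(g,I)$\/} is a continuous $g$-equivariant map $k:I\to\wt M$ with $p\circ k=\mathrm{id}$. Every such section projects to a transverse curve. Conversely, every lift of a transverse curve becomes a section when it is parameterized by the leaves it crosses. A transverse knot has at most $j(g)$ lifts of a given type $(g,I)$.

\begin{lem}\label{sections}
The type of a lift does not change under a transverse homotopy. The space of sections of a given type is nonempty and weakly contractible.
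\end{lem}

\pp During a homotopy the leaf through a marked point of the lift moves continuously in $\{\lambda\mid g\lambda>\lambda\}$, so it stays in the component $I$. Sections of type $(g,I)$ are the sections of the $\R^2$-bundle $p^{-1}(I)/\langle g\rangle\to I/\langle g\rangle=S^1$. \qed

\medskip
Since the fibers have dimension two, a small perturbation of sections turns finitely many transverse curves into disjoint knots. A section close to that of a knot again gives a knot. Trivializing the bundle, we also see that a transverse knot has a neighborhood $S^1\times D^2$ whose meridian disks lie in leaves.

\begin{lem}\label{extension}
If $K_0$ and $K_1$ are transversely isotopic, then $K_0$ is taken to $K_1$ by an ambient isotopy under which every point moves inside its leaf.
\end{lem}

\pp It suffices to treat two knots given by close sections. Using cutoff functions we pass from one section to the other in finitely many steps. Each step takes place in a chart $\R^2\times\R$ that meets the knot in a single graph over the second factor, and it replaces this graph by a nearby one. Such a step is induced by a compactly supported level preserving isotopy of the chart. \qed

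\begin{emf}\label{smooth}{\em Smooth knots and framings.\/}
Let $\F$ be smooth. Sections and their homotopies can be approximated by smooth ones, so our equivalence classes are the usual smooth ones.

Chernov~\cite{Chernov} proved that for an oriented plane field on a closed irreducible atoroidal manifold, the curves in any one transverse homotopy class can be given homotopy classes of framings that vary continuously. Such a choice is called a {\em relative framing\/}. For $\F$ it gives no information beyond the knot type.
\end{emf}

\begin{prop}\label{framing}
If two smooth transverse knots are isotopic and transversely homotopic, then with their relative framings they are isotopic framed knots.
\end{prop}

\pp Follow the transverse homotopy from $K_0$ to $K_1$ and then the isotopy back to $K_0$, carrying the framing along. We must show that the framing of $K_0$ has not changed.

Let $g$ be the class of $K_0$, and lift this path of curves to the open solid torus $\wt M/\langle g\rangle$. All the lifted curves are embedded, during the first half because they come from sections. The first and the last of them differ by the action of the centralizer of $g$. Embed the solid torus in $\R^3$ so that this centralizer acts by rotations. The self-linking number in $\R^3$ is constant along the path and invariant under rotations, so the two framings agree. \qed

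\subsection{Slitherings and the homeomorphism $\eta$}\label{eta}

\begin{defin}[of a slithering, see~\cite{ThurstonCircles}]
$\F$ is a {\em slithering\/} if $\Lambda\cong\R$ and there is a homeomorphism $Z$ of $\Lambda$ that commutes with $\pi$ and satisfies $Z\lambda>\lambda$ for all $\lambda$. We then choose the coordinate on $\Lambda$ so that $Z\lambda=\lambda+1$.
\end{defin}

Foliations defined by closed $1$-forms are slitherings. So are the cooriented weak foliations of $\R$-covered Anosov flows on $M$, see~\cite{Barbot, FenleyAnosov, ThurstonCircles}, and these have holonomy.

Let $\F$ be a slithering. Calegari~\cite{CalegariR} and Fenley~\cite{FenleyR} proved that if $\Lambda\cong\R$, then $M$ has a pseudo-Anosov flow $\Phi$ that is transverse to $\F$ and {\em regulating\/}: in $\wt M$ every orbit meets every leaf. A closed orbit gives a transverse curve $c$ whose lifts meet all the leaves of $\wt M$. We always perturb $c$ off the knot under discussion.

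Following Thurston, we realize $Z$ by a homeomorphism of $M$. Define $\tau(x)>0$ by $p(\Phi^{\tau(x)}x)=Zp(x)$. The function $\tau$ is continuous and $\pi$-invariant. On an orbit in $\wt M$ parameterized by time, the map $t\mapsto t+\tau(t)$ is an increasing bijection, and hence so is $t\mapsto t+s\tau(t)$ for $s\in[0,1]$. Thus $x\mapsto\Phi^{s\tau(x)}x$ is an isotopy of $M$. Let $\eta$ be its final map. It preserves $\F$, and its lift commutes with $\pi$ and induces $Z$ on $\Lambda$.

For a transverse knot $K$, all the knots $\eta^n(K)$ are transverse and isotopic to $K$. If $K$ has a lift of type $(g,\Lambda)$, then by Lemma~\ref{sections} they are also transversely homotopic to $K$.

\section{Transverse isotopy classes in a knot type}
In this section $\F$ is a slithering.

\subsection{Complete knots}
For a transverse knot $K$ let $\wt K$ be its full preimage in $\wt M$. Let $Y_K$ be the universal cover of $M\setminus K$, and let $\Lambda_K$ be the leaf space of $Y_K$. The map $p$ induces an increasing local homeomorphism of $\Lambda_K$ onto $\Lambda$, which we call the {\em height\/}. The leaves of $Y_K$ are the components of the level sets of the height. They are closed, so each of them separates $Y_K$. Therefore the order $<$ and the intervals $[\mu,\nu]$ are defined in $\Lambda_K$ just as in $\Lambda$.

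\begin{defin}[of a complete knot]
$K$ is {\em complete\/} if the height $\Lambda_K\to\Lambda$ is injective. Equivalently, $\pi_1(L\setminus\wt K)\to\pi_1(\wt M\setminus\wt K)$ is onto for every leaf $L$ of $\wt M$.
\end{defin}

For example, a closed orbit of a regulating flow is complete, since the flow identifies $\wt M\setminus\wt K$ with $(L\setminus\wt K)\times\R$.

\begin{thm}\label{main}
Let $K$ be a knot transverse to a slithering.
\begin{description}
\item[1] If $K$ is complete, then every transverse knot isotopic to $K$ is transversely isotopic to $K$.
\item[2] If $K$ is not complete and $M\setminus K$ is hyperbolic, then no two of the isotopic knots $\eta^n(K)$, $n\in\Z$, are transversely isotopic.
\item[3] If the class of $K$ in $\pi$ is not a proper power, then $M\setminus K$ is hyperbolic.
\end{description}
\end{thm}

\subsection{Some facts about conformal structures on leaves}

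\begin{emf}\label{candel}{\em Uniformization.\/}
After smoothing the leaves~\cite{CalegariSmooth} and passing to isothermal coordinates, we regard $\F$ as a lamination by Riemann surfaces. Since $M$ is hyperbolic and $\F$ is taut, all its leaves are covered by the unit disk $\D$, see~\cite{Candel} and~\cite[Chapter 7]{CalegariBook}.

Candel's theorem~\cite{Candel} says that on a compact lamination with this property the leafwise Poincar\'e metric is continuous. Consequently the uniformizing maps from $\D$ to the leaves, normalized continuously along a transversal, depend continuously on the leaf. In particular $p:\wt M\to\Lambda$ has local trivializations by $\D\times J$ that are conformal on the leaves.
\end{emf}

\begin{emf}\label{DE}{\em The Douady--Earle extension\/}~\cite{DE}.
Every homeomorphism $u$ of $\partial\D$ extends to a homeomorphism $\ex(u)$ of $\overline\D$ that is a diffeomorphism of $\D$. One has $\ex(\mathrm{id})=\mathrm{id}$ and $\ex(AuB)=A\ex(u)B$ for isometries $A,B$ of $\D$. The extension depends continuously on $u$, both uniformly on $\overline\D$ and in the $C^\infty$ topology on compact subsets of $\D$. If $u$ is the boundary map of a quasi-isometry, then $\ex(u)$ is quasiconformal, with dilatation bounded in terms of the quasi-isometry constants.
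\end{emf}

\begin{emf}\label{AB}{\em The Beltrami equation\/}~\cite{AB}.
A measurable function $\nu$ on $\D$ with $\|\nu\|_\infty<1$ is the Beltrami coefficient of a unique quasiconformal homeomorphism $w^\nu$ of $\overline\D$ fixing $0$ and $1$. If $\nu_i\to\nu$ almost everywhere and $\sup_i\|\nu_i\|_\infty<1$, then $w^{\nu_i}\to w^\nu$ uniformly.
\end{emf}

\subsection{Proof of Theorem~\ref{main}}

\begin{lem}\label{bothcomplete}
A transverse knot $K_1$ that is isotopic to a complete knot $K_0$ is complete.
\end{lem}

\pp Let $\phi$ be the final map of the isotopy, and let $\wt\phi$ be its lift that commutes with $\pi$. For some integer $a$ the inequality $|p(\wt\phi x)-p(x)|\leq a$ holds on a compact fundamental domain. Since $\pi$ commutes with $Z$, it holds everywhere. Lift $\wt\phi$ to $\wh\phi:Y_{K_0}\to Y_{K_1}$.

Suppose that $A\neq B$ are leaves of $Y_{K_1}$ of the same height $\lambda$. Let $U_+$ and $U_-$ be the images under $\wh\phi$ of the sets of points of height greater than $\lambda+a$ and less than $\lambda-a$, respectively. They miss $B$, and they are connected because $K_0$ is complete.

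Some lift of $c$ passes through $B$. Along it the height increases from $-\infty$ to $+\infty$, so it runs from $U_-$ to $U_+$ and crosses $B$ once. Hence $B$ separates $U_-$ from $U_+$. But a lift of $c$ through $A$ also runs from $U_-$ to $U_+$, and it misses $B$. This is a contradiction. \qed

\begin{emf}{\em Proof of statement 1.\/}
Let $K_0=K$, and let $K_1$ be a transverse knot isotopic to it. By Lemma~\ref{bothcomplete} both knots are complete. The isotopy identifies the groups $\pi_1(M\setminus K_i)$, together with their meridians and their homomorphisms to $\pi$.

{\em First we pass to branched covers.\/} The knot $K_0$ is essential in the irreducible manifold $M$, so its exterior is irreducible. The exterior is not a solid torus, so its boundary is incompressible. By residual finiteness~\cite{Hempel}, the meridian has order $n\geq2$ in some finite quotient of the knot group. This quotient defines regular covers $N_i\to M$ branched over $K_i$.

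Let $W_i$ be the universal cover of $N_i$, and let $G$ be the quotient of the knot group by the normal closure of the $n$-th power of the meridian. The group $G$ acts properly and cocompactly on both $W_i$. The quotient of $W_i$ by the kernel of $G\to\pi$ is $\wt M$, and the points with nontrivial stabilizer are those over $\wt K_i$. Let $p_i:W_i\to\Lambda$ be the resulting equivariant maps.

The foliation of $N_i$ is taut, since the preimage of $c$ meets every leaf. The leaves of $W_i$ are branched covers of planes, so they are not spheres, and hence they are planes. By completeness every level set of $p_i$ is a single leaf.

Pull the conformal structure back to $N_i$. Near a branch arc $z=k(t)$ this is done with the coordinate $(z-k(t))^{1/n}$. The leaves of $W_i$ have nonconstant holomorphic maps to $\D$, so they are conformally disks. By~\ref{candel} each $p_i$ is a locally trivial bundle of hyperbolic planes.

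{\em Next we construct an equivariant homeomorphism $W_0\to W_1$ over $\Lambda$.\/} A lift of $c$ gives a section $\sigma$ of $p_1$. Choose a compactly supported continuous function $\rho\geq0$ on $W_0$ that is positive somewhere on every $G$-orbit. For $x\in W_0$, let $f(x)$ be the barycenter in the hyperbolic plane $p_1^{-1}(p_0(x))$ of the points
$$\gamma\,\sigma\bigl(\gamma^{-1}p_0(x)\bigr),\qquad\gamma\in G,$$
taken with the weights $\rho(\gamma^{-1}x)$. The map $f:W_0\to W_1$ is continuous and equivariant, and $p_1f=p_0$. Construct $f':W_1\to W_0$ in the same way.

The group $G$ acts cocompactly on the set of pairs of points that lie in one leaf at leafwise distance at most $1$. Hence $f$ and $f'$ are coarsely Lipschitz on the leaves, with uniform constants. By cocompactness $f'f$ and $ff'$ move points a bounded leafwise distance. So the restrictions $f_\lambda$ of $f$ to the leaves are quasi-isometries with uniform constants.

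In local trivializations $f_\lambda$ depends continuously on $\lambda$, uniformly on compact sets. By the stability of quasigeodesics the boundary homeomorphisms $\partial f_\lambda$ also depend continuously on $\lambda$. By~\ref{DE} the maps $\ex(\partial f_\lambda)$ form an equivariant homeomorphism $W_0\to W_1$.

It descends to a homeomorphism $\psi$ of $\wt M$ that commutes with $\pi$, preserves every leaf, and takes $\wt K_0$ to $\wt K_1$. The induced map of $M$ is homotopic to the identity, so $\psi$ preserves the orientation of $\wt M$ and hence that of the leaves. It is uniformly quasiconformal on the leaves, and its leafwise Beltrami coefficient is continuous on $\wt M\setminus\wt K_0$. By cocompactness $\psi$ moves points a bounded leafwise distance, so it is the identity on the ideal circle of each leaf.

{\em Finally we apply the isotopy of Earle and McMullen~\cite{EM} on every leaf.\/} Identify a leaf conformally with $\D$. Let $\nu$ be the Beltrami coefficient of $\psi$ on it, and put
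$$\psi_s=\ex\bigl(w^{s\nu}|_{\partial\D}\bigr)^{-1}\circ w^{s\nu},\qquad s\in[0,1].$$
By~\ref{DE} this map does not change if $w^{s\nu}$ is followed by an isometry, and it does not depend on the identification of the leaf with $\D$. Hence $\psi_0=\mathrm{id}$, $\psi_1=\psi$, and $\psi_s$ commutes with $\pi$.

In a local trivialization of $p$, the coefficients on a convergent sequence of leaves converge outside a discrete set. So by~\ref{DE} and~\ref{AB} the point $\psi_s(x)$ is continuous in $(s,x)$. Thus $\psi_s$ descends to an isotopy of $M$ that preserves the leaves, and the images of $K_0$ form a transverse isotopy from $K_0$ to $K_1$. \qed
\end{emf}

\begin{emf}{\em Proof of statement 2.\/}
Assume that $M\setminus K$ is hyperbolic and that two of the knots are transversely isotopic. Then $\eta^n(K)$ is transversely isotopic to $K$ for some $n\geq1$. We show that $K$ is complete.

Compose $\eta^n$ with the homeomorphism given by Lemma~\ref{extension}. We get a homeomorphism $\psi$ of $M$ that preserves $\F$ and $K$, and that has a lift $\wt\psi$ commuting with $\pi$ and inducing $Z^n$.

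Put $H=\pi_1(M\setminus K)$. By Mostow rigidity $\operatorname{Out}(H)$ is finite. After replacing $\psi$ by a power, and $n$ by the corresponding multiple, we get a lift $\wh\psi$ to $Y_K$ that commutes with $H$. It covers a lift of $\psi$ that commutes with $\pi$. This lift is $\wt\psi$, because $\pi$ has trivial center. So $\wh\psi$ induces an order preserving homeomorphism $f$ of $\Lambda_K$ that commutes with $H$ and raises the height by $n$. Consider the $H$-invariant set
$$C=\{\mu\in\Lambda_K\mid f\mu>\mu\}.$$
Since $f$ raises the height, $\mu\in C$ as soon as $\mu$ and $f\mu$ are comparable.

{\em The set $C$ is nonempty.\/} Let $P\subset Y_K$ be a component of the preimage of a punctured tubular neighborhood of $K$. The leaves that meet $P$ form an increasing line $\ell\subset\Lambda_K$, which does not change if the neighborhood is shrunk. The stabilizers of distinct components are distinct cusp subgroups of $H$, and $\wh\psi$ commutes with $H$. So $\wh\psi$ takes a sufficiently shrunk $P$ into $P$. Hence $f\ell\subset\ell$ and $\ell\subset C$.

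{\em If $\mu\leq\nu\leq\mu'$ and $\mu,\mu'\in C$, then $\nu\in C$.\/} Indeed,
$$\mu\leq\nu\leq\mu'<f\mu'\qquad\text{and}\qquad\mu<f\mu\leq f\nu\leq f\mu'.$$
So $\nu$ and $f\nu$ both lie in $[\mu,f\mu']$, and they are comparable.

{\em The set $C$ is all of $\Lambda_K$.\/} Given $\nu$, take a lift of $c$ through the leaf $\nu$, and let $\gamma\in H$ translate this lift upward. Since $c$ meets every leaf of $M\setminus K$, the lift meets some leaf $\mu\in C$. Then $\gamma^i\mu\leq\nu\leq\gamma^{i+1}\mu$ for some $i$, so $\nu\in C$.

Thus every $\nu$ lies on the open line $\bigcup_i[f^i\nu,f^{i+1}\nu]$, which the height maps bijectively onto $\Lambda$. By the uniqueness of intervals, two such lines that meet coincide. Since $\Lambda_K$ is connected, it consists of one line, and $K$ is complete. \qed
\end{emf}

\begin{emf}{\em Proof of statement 3.\/}
The exterior of $K$ is irreducible, because $K$ is essential. It is not Seifert fibered, because it has a hyperbolic filling. By Thurston's hyperbolization theorem~\cite{ThurstonBull} it remains to show that every incompressible torus $T$ in it is boundary parallel. Since $T$ compresses in $M$, it lies in a ball or bounds a solid torus.

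{\em Assume that $T$ lies in a ball.\/} Then it lifts to $\wt M=\R^2\times\Lambda$, and the lift lies in a box $B=D^2\times[a,b]$. So $\Z^2$ injects into $\pi_1(B\setminus\wt K)$. After a small level preserving homeomorphism, $\wt K\cap B$ consists of finitely many monotone polygonal arcs transverse to $\partial B$. Sweep $B\setminus\wt K$ from the bottom up. We start with a punctured disk. An arc that leaves through the side does not change the homotopy type, and an arc that enters through the side adds a free generator. So $\pi_1(B\setminus\wt K)$ is free, which is a contradiction.

{\em Assume that $T$ bounds a solid torus $V$.\/} Then $K\subset V$. Let $k$ be a lift of $K$, of type $(g,I)$. Since $g$ is not a proper power, $\pi_1(V)$ maps isomorphically onto $\langle g\rangle$. So the pair $(V,K)$ lifts to the open solid torus $M_g=\wt M/\langle g\rangle$. There $T$ is also incompressible to the outside of $V$, since a compressing disk would be bounded by a meridian and would give a nonseparating sphere. Therefore $\pi_1(V\setminus K)$ injects into $\pi_1(M_g\setminus K)$.

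The space $\wt M\setminus k(I)$ is obtained from $(\R^2\setminus0)\times I$ by attaching at most two half-spaces along planes. So its fundamental group is generated by the meridian, and $\pi_1(M_g\setminus K)=\Z^2$. Hence the exterior of $K$ in $V$ is an irreducible manifold with fundamental group $\Z^2$, that is, $T\times[0,1]$. \qed
\end{emf}

\section{Vassiliev invariants of knots transverse to a foliation}
Order one invariants of knots in $3$-manifolds are obtained by counting the double points of a homotopy according to their homotopy classes, see Kirk and Livingston~\cite{KL}. For transverse curves the count can be refined. A double point between a lift and its $h$-translate can never lie on a leaf fixed by $h$, so the double points on the two sides of such a leaf can be counted separately.

\subsection{The invariants $\Delta_{h,J}$}
Here $\F$ is any taut foliation. Fix a type $(g,I)$ and an element $h\in\pi$ that does not commute with $g$. Consider the open set
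$$\Omega_h=\bigl\{\lambda\in I\cap hI\ \big|\ h^{-1}\lambda\neq g^i\lambda\text{ for all }i\in\Z\bigr\}.$$
For a section $k$ put $k^h(\lambda)=hk(h^{-1}\lambda)$. This is a section of $p$ over $hI$.

\begin{lem}\label{compact}
Let $k_s$, $s\in S$, be a compact family of sections of type $(g,I)$. Then $\{(s,\lambda)\mid k_s(\lambda)=k_s^h(\lambda)\}$ is a compact subset of $S\times\Omega_h$.
\end{lem}

\pp If $k_s(\lambda)=k_s^h(\lambda)$ and $h^{-1}\lambda=g^i\lambda$, then the nontrivial deck transformation $hg^i$ fixes $k_s(\lambda)$. This is impossible.

The sections $k_s$ are uniformly proper and stay within a bounded distance of the axis of $g$. Bounded neighborhoods of this axis and of its $h$-translate have bounded intersection. So the triples $(s,\lambda,\lambda')\in S\times I\times I$ with $k_s(\lambda)=hk_s(\lambda')$ form a compact set. For each of them $\lambda'=h^{-1}\lambda$. \qed

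\begin{defin}[of $\Delta_{h,J}$]
Let $k_0,k_1$ be sections of type $(g,I)$ that give knots, and let $J$ be a component of $\Omega_h$. Join $k_0$ to $k_1$ by a path $k_s$. We define $\Delta_{h,J}(k_0,k_1)\in\Z$ as the intersection number of the two sections $k_s(\lambda)$ and $k^h_s(\lambda)$ of the oriented plane bundle over $[0,1]\times J$. In a trivialization it is the degree at $0$ of the map $(s,\lambda)\mapsto k_s(\lambda)-k_s^h(\lambda)\in\R^2$.
\end{defin}

This map has no zeros for $s=0,1$. By Lemmas~\ref{sections} and~\ref{compact} the degree is defined, is independent of the path, and vanishes for all but finitely many $J$. It is additive:
$$\Delta_{h,J}(k_0,k_2)=\Delta_{h,J}(k_0,k_1)+\Delta_{h,J}(k_1,k_2).$$
It is zero if $k_0$ and $k_1$ are joined by the lift of a transverse isotopy.

If $j(g)=1$, then a knot has only one lift $k$ of type $(g,I)$, and $\Delta_{h,J}(k_0,k)$ is an invariant of the transverse knot. Its jump at a crossing change is the sign of the crossing if the double point lifts to a point of $k\cap k^h$ over $J$, and is zero otherwise. The jump is not affected by crossing changes elsewhere, so this is a Vassiliev invariant of order one.

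\begin{emf}\label{twist}{\em Twisting.\/}
Let $k$ be a lift of a knot $K$, and let $\lambda\in\Omega_h$. The points $k(\lambda)$ and $k^h(\lambda)$ project to two distinct points of $K$. Join them by a path in the leaf $\lambda$ and project this path to $M$. On a surface a path with distinct ends is homotopic, relative to its ends, to an embedded arc: one drags the end of a short arc along the path. Perturb such an arc off the other points of $K$, and thicken it to a disk $D$ in its leaf.

The disk has a foliated neighborhood $D\times[-1,1]$ that meets $K$ in a trivial braid on two strands. Replace this braid by the one with $m$ full twists. We get a transverse knot $K(m)$, with a lift $k(m)$ of type $(g,I)$.
\end{emf}

\begin{lem}\label{twistlemma}
With the appropriate sign convention for twists, $\Delta_{h,J}(k,k(m))$ equals $m$ if $\lambda\in J$, and equals $0$ otherwise.
\end{lem}

\pp Use a homotopy supported in $D\times[-1,1]$. Let $B$ be the lift of this box that contains $k(\lambda)$ and $k^h(\lambda)$. The degree of $k_s-k_s^h$ over $B$ is the change in the winding number of the two strands, which is $m$.

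Suppose that the two strands of a box $uB$, $u\in\pi$, also belong to $k$ and $k^h$. Then $u$ preserves or interchanges these two lines. So $u^2\in\langle g\rangle\cap h\langle g\rangle h^{-1}=1$, and $u=1$. Hence no other box contributes. \qed

\subsection{Slitherings with and without holonomy}

\begin{thm}\label{holonomy}
A slithering $\F$ is transversely simple if and only if it has no holonomy. More precisely:
\begin{description}
\item[1] If $\F$ has no holonomy, then isotopic transverse knots are transversely isotopic.
\item[2] Let $\F$ have holonomy, and let $K$ be any transverse knot with a lift of type $(g,\Lambda)$, where $j(g)=1$. Then there is a twisting disk such that, for all $m\in\Z$ with at most one exception, the knots $\eta^n(K(m))$, $n\in\Z$, are pairwise distinguished by Vassiliev invariants of order one. For a fixed $m$ these knots are all isotopic and transversely homotopic.
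\end{description}
\end{thm}

Knots $K$ as in statement 2 exist. The class of $c$ moves every point of $\Lambda$ upward. So does its maximal root $g$, and we take a generic section of type $(g,\Lambda)$.

\pp {\em Assume that $\F$ has no holonomy.\/} By Theorem~\ref{main} it suffices to show that every transverse knot $K$ is complete. Let $X$ be the exterior of $K$, with $\partial X$ foliated by meridians, and let $X'$ be its double. The folding map $X'\to X$ preserves the transverse coordinates, so the doubled foliation has no holonomy.

For a cooriented codimension one $C^0$ foliation without holonomy on a closed manifold, the leaf space of the universal cover is $\R$, see~\cite{Imanishi} and~\cite[Chapter VIII]{HH}. Lifting the inclusion $X\to X'$ and the folding map to the universal covers, we see that $\Lambda_K$ is a retract of $\R$. Hence it is a line, and the height is injective on it.

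{\em Assume that $\F$ has holonomy.\/} Then some $h\in\pi$ fixes a point of $\Lambda$ but does not act as the identity. It has no nontrivial power in common with $g$, so it does not commute with $g$. Take $\lambda$ that is not fixed by $h$ but is very close to a fixed point. Then $g^{-1}\lambda<h^{-1}\lambda<g\lambda$, so $\lambda$ lies in some component $J$ of $\Omega_h$.

The sets $\Omega_h$ and $\operatorname{Fix}(h)$ are disjoint, nonempty and $Z$-invariant. Therefore the components $Z^iJ$, $i\in\Z$, are distinct. Put
$$\Delta(k_0,k_1)=\sum_{i\in\Z}\Delta_{h,Z^iJ}(k_0,k_1)\,t^i\in\Z[t,t^{-1}].$$
The lift of $\eta$ commutes with $\pi$, induces $Z$, and preserves orientations. So it acts on the sections of type $(g,\Lambda)$, and $\Delta(\eta k_0,\eta k_1)=t\,\Delta(k_0,k_1)$.

Let $k$ be the lift of $K$, put $Q=\Delta(k,\eta k)$, and twist $K$ at $\lambda$. By Lemma~\ref{twistlemma} we have $\Delta(k,k(m))=m$. Additivity gives $\Delta(k(m),\eta k(m))=Q+m(t-1)$. Hence for $a<b$
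$$\Delta\bigl(\eta^ak(m),\eta^bk(m)\bigr)=(t^a+\dots+t^{b-1})\bigl(Q+m(t-1)\bigr).$$
The second factor vanishes for at most one $m$. The last assertion of statement 2 was proved in~\ref{eta}. \qed

\subsection{Semistable curves}
Let $\F$ again be any taut foliation. Let $\alpha$ be a simple closed curve in a leaf, and let $f$ be its holonomy, defined near $0\in\R$. We call $\alpha$ {\em semistable\/} if every neighborhood of $0$ meets at least two components of $\{t\mid f(t)>t\}$. The simplest case is a curve that attracts on one side and repels on the other.

\begin{thm}\label{semistable}
Let $\F$ have a semistable curve. Then for every $r$ there are $r$ transverse knots that are isotopic and transversely homotopic, and no two of which are transversely isotopic. If every neighborhood of $0$ meets infinitely many components of $\{t\mid f(t)>t\}$, then there is an infinite family of such knots.
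\end{thm}

\pp By tautness and general position there is a transverse knot $K$ that meets $\alpha$ in exactly one point. Holonomy determines the foliation near $\alpha$. So $\alpha$ has a neighborhood $A\times[-1,1]$, where $A=\alpha\times(-\varepsilon,\varepsilon)$, in which $\F$ is the product with $[-1,1]$ of the suspension of $f$. After a small transverse isotopy of $K$ and a shrinking of the neighborhood, $K$ meets it in a single fiber of $A=A\times0$.

Take a lift $k$ of $K$, of type $(g,I)$, and use this fiber as a coordinate on a subinterval of $I$. Let $h$ be the deck transformation given by $\alpha$, so that $f=h^{-1}$ in this coordinate. Since $h\neq1$ fixes a point of $I$, it does not commute with $g$. Near $0$ the set $\Omega_h$ is $\{t\mid f(t)\neq t\}$. Hence distinct components of $\{f(t)>t\}$ near $0$ lie in distinct components of $\Omega_h$.

If $t$ is small and $f(t)>t$, let $\beta_t\subset A$ be the leaf segment that goes once around $A$ from $t$ to $f(t)$, slightly prolonged at both ends. Then $D_t=\beta_t\times[-\frac12,\frac12]$ is a twisting disk as in~\ref{twist}, for the leaf $\lambda=t$.

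Take two components $J<J'$ of $\{f(t)>t\}$ near $0$. Each of them has an endpoint fixed by $f$, so it contains arbitrarily many disjoint intervals $[t,f(t)]$. For any $R$ we can therefore choose
$$t_1<f(t_1)<t_2<\dots<t_R<f(t_R)\quad\text{in }J,$$
and similarly $t'_1,\dots,t'_R$ in $J'$. For $0\leq i\leq R$, let $K_i$ be obtained from $K$ by one full twist along each of the disks $D_{t_1},\dots,D_{t_i},D_{t'_{i+1}},\dots,D_{t'_R}$. Let $k_i$ be the corresponding lift.

For every $i$ we have used $R$ disjoint arcs in $A$, and they meet the fibers of $A$ in an order that does not depend on $i$. So a compactly supported fiber preserving isotopy of $A$ takes any one of these families of arcs to any other. Multiply it by $[-1,1]$ and cut it off near $\pm1$. We get an ambient isotopy that preserves $K$ and takes one family of disks to the other. Hence all the $K_i$ are isotopic. They are transversely homotopic by Lemma~\ref{sections}.

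Denote the component of $\Omega_h$ that contains $J$ by the same letter. Lemma~\ref{twistlemma} and additivity give $\Delta_{h,J}(k,k_i)=i$. So no two of the $k_i$ are joined by the lift of a transverse isotopy. A knot has at most $j(g)$ lifts of type $(g,I)$, and therefore the $K_i$ represent at least $(R+1)/j(g)$ transverse isotopy classes.

If there are infinitely many components, choose a point $t$ in each of them and twist $K$ once along the single disk $D_t$. The same argument shows that the resulting knots are isotopic and represent infinitely many transverse isotopy classes. \qed

\begin{rem}
Let $M$ fiber over the circle with fiber $\Sigma$. In a collar $\Sigma\times(-1,1)$ replace $dt$ by the integrable form $dt+\delta\,b(t)\,\omega$. Here $\omega$ is a closed nonexact $1$-form on $\Sigma$, and $b\geq0$ is a smooth compactly supported function with infinitely many disjoint bumps that accumulate at $0$. For small $\delta>0$ we get a smooth taut foliation, which tends to the fibration in the $C^\infty$ topology as $\delta\to0$.

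Take a simple closed curve in $\Sigma\times0$ on which $\omega$ has nonzero period. With a suitable orientation its holonomy is a positive time map of the flow of $b(t)\partial_t$. So the second part of Theorem~\ref{semistable} applies. We may take for $K$ a knot that meets each fiber once, and then $j(g)=1$. By Proposition~\ref{framing} we get infinitely many transversely homotopic knots of one framed knot type that are pairwise distinguished by Vassiliev invariants of order one. Thus the analogues of Artin's theorem and of the Fuchs--Tabachnikov theorem both fail arbitrarily close to every fibration of $M$.
\end{rem}

\end{document}
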